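# Vietoris coalgebras over compact quantales: a criterion for monadicity, and finite equational bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini and Di Liberti proved that the categories of Vietoris coalgebras on compact Hausdorff spaces and on compact ordered spaces have opposites that are monadic over Set. We replace the order by a distance with values in an arbitrary compact integral quantale $V$. We prove that their theorem holds over $V$ if and only if $V$ has no idempotents other than its bottom and top. Thus it holds for metrics and for probabilistic metrics with an Archimedean t-norm, and it fails for ultrametrics. When $V$ is metrizable, the resulting categories are equivalent to varieties with finitely many operations and finitely many equations. In the original cases we give explicit finite axiomatizations.

## 1. Introduction

### 1.1 Known results

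Write $\mathsf{CH}$ for the category of compact Hausdorff spaces and $\mathsf{CompOrd}$ for that of compact ordered spaces. The latter is isomorphic to the category of stably compact spaces and perfect maps. The opposites of both are monadic over Set [Du, Ab19, AR], and both have finite equational axiomatizations [MR, Ab21].

For the lower Vietoris functor on $\mathsf{CompOrd}$, the category of coalgebras was shown to be dual to a quasivariety in [HNN] and to a variety in [Ab21, Theorem 8.1]. Abbadini and Di Liberti [AD] proved that $\mathsf{CoAlg}(H)^{op}$ is monadic over Set for the Vietoris functor on $\mathsf{CH}$ and for the lower, upper and convex Vietoris functors on $\mathsf{CompOrd}$. They show that finitely many operations suffice, but their axiomatization has continuum many equations. A duality with a non-equational class is given in [BCM].

Beyond orders, Abbadini and Hofmann proved that the opposite of the category of separated metric compact Hausdorff spaces is Barr-exact [AH25]. They recently showed that it is a variety with operations of at most countable arity [AH26]. That paper does not treat coalgebras and gives no axiomatization. Hofmann and Nora [HN] proved completeness theorems for coalgebras of a Hausdorff functor on quantale-enriched compact Hausdorff spaces.

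### 1.2 Setting

A **compact quantale** is a complete lattice $V$ with $\bot\ne\top$, equipped with:

- an associative multiplication that has unit $\top$ and distributes over arbitrary joins in each variable;
- a compact Hausdorff topology for which multiplication is jointly continuous and the characters separate points.

Here a *character* is a continuous $\theta:V\to[0,1]$ with $\theta(\bot)=0$ and $\theta(u\vee v)=\max(\theta u,\theta v)$. Our quantales are thus integral, so $uv\le u\wedge v$. They need not be commutative, totally ordered or distributive.

A map $\varphi:Z\to V$ is *upper semicontinuous* (usc) if its hypograph $\{(z,v):v\le\varphi(z)\}$ is closed. Following [Th, HR], a **$V$-space** is a compact Hausdorff space $X$ with a usc map $a=a_X:X\times X\to V$ satisfying
$$a(x,x)=\top,\qquad a(x,y)\,a(y,z)\le a(x,z).$$
Morphisms are the continuous maps with $a(x,y)\le a(fx,fy)$.

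Write $x\le y$ when $a(x,y)=\top$. This is a closed preorder, and $X$ is *separated* if it is antisymmetric. Let $\mathsf C_V$ be the category of separated $V$-spaces. For commutative $V$, let $\mathsf S_V$ be the full subcategory on which $a$ is symmetric. **Throughout, $\mathsf C$ is either $\mathsf C_V$ or $\mathsf S_V$.**

Let $\mathcal KX$ be the Vietoris space of all closed subsets of $X$. Put
$$a^{\downarrow}(A,B)=\bigwedge_{x\in A}\bigvee_{y\in B}a(x,y),\qquad a^{\uparrow}(A,B)=\bigwedge_{y\in B}\bigvee_{x\in A}a(x,y),\qquad a^{c}=a^\downarrow\wedge a^\uparrow .$$
The separated quotients of $\mathcal KX$ for these structures define functors $H^\downarrow,H^\uparrow,H^c$, which act on morphisms by direct image. A **hyperspace functor** is any of these three on $\mathsf C_V$, or $H^c$ on $\mathsf S_V$.

For $V=2$ we have $\mathsf S_2=\mathsf{CH}$ and $\mathsf C_2=\mathsf{CompOrd}$. Representing the class of $A$ by ${\downarrow}A$, ${\uparrow}A$ or ${\downarrow}A\cap{\uparrow}A$ gives exactly the four functors of [AD].

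Call $F:\mathsf C\to\mathsf C$ **tame** if it preserves codirected limits and coreflexive equalizers.

### 1.3 New results

**Theorem A.** *Let $V$ be a compact quantale and $H$ a hyperspace functor on $\mathsf C$. The following are equivalent.*

1. *The only idempotents of $V$ are $\bot$ and $\top$.*
2. *$\mathsf C^{op}$ is monadic over Set.*
3. *$\mathsf{CoAlg}(H)^{op}$ is monadic over Set.*
4. *$\mathsf{CoAlg}(F)^{op}$ is monadic over Set for every tame $F$.*

*If (1) fails, the categories in (2) and (3) are not even Barr-exact.*

We refer to condition (1) as **(N)**.

**Theorem B.** *Let $V$ be metrizable and satisfy (N). Let $F$ be tame and preserve metrizability of the topology. Then $\mathsf{CoAlg}(F)^{op}$ is equivalent to a variety defined by finitely many operations of at most countable arity and finitely many equations. This applies to $\mathsf C^{op}$ and to $\mathsf{CoAlg}(H)^{op}$ for each hyperspace functor $H$. Neither of these is equivalent to a finitary variety.*

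As usual for infinitary varieties, terms are well-founded trees and may be infinite.

For $V=2$ we can be explicit. Let $\mathcal A_{\mathsf{CH}}$ and $\mathcal A_{\mathsf{CompOrd}}$ be the finitely axiomatized varieties of [MR] and [Ab21, Chapter 7]. They are dual to $\mathsf{CH}$ and $\mathsf{CompOrd}$ via $X\mapsto A(X)=\hom(X,[0,1])$. In both, the pointwise operations $0,1,\wedge,\vee$ and
$$\tau_0(x)=\min(2x,1),\qquad \tau_1(x)=\max(2x-1,0)$$
are terms. Consider the following equations, where $s\le t$ means $s\wedge t=s$.

- $(\Box)$: $\ \Box1=1$, $\ \Box(x\wedge y)=\Box x\wedge\Box y$, $\ \Box\tau_i x=\tau_i\Box x$ for $i=0,1$.
- $(\Diamond)$: $\ \Diamond0=0$, $\ \Diamond(x\vee y)=\Diamond x\vee\Diamond y$, $\ \Diamond\tau_i x=\tau_i\Diamond x$ for $i=0,1$.
- (M): $\ \Box x\wedge\Diamond y\le\Diamond(x\wedge y)$, $\ \Box(x\vee y)\le\Diamond x\vee\Box y$.

**Theorem C.** *The opposites of the four categories of coalgebras in [AD] are equivalent to the following finitely axiomatized varieties.*

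| Vietoris functor | Variety |
|---|---|
| classical, on $\mathsf{CH}$ | $\mathcal A_{\mathsf{CH}}$ with $(\Box)$ |
| upper | $\mathcal A_{\mathsf{CompOrd}}$ with $(\Box)$ |
| lower | $\mathcal A_{\mathsf{CompOrd}}$ with $(\Diamond)$ |
| convex | $\mathcal A_{\mathsf{CompOrd}}$ with $(\Box)$, $(\Diamond)$, (M) |

The main theorem of [AD] is statement A(3) for $V=2$. That of [AH26] is statement A(2) for $V=([0,\infty],\ge,+)$. To my knowledge the criterion (N) is new, and A(3) is new already for metrics. The finite axiomatizations are new for coalgebras even when $V=2$, and for the base category when $V=[0,\infty]$.

The passage from $\mathsf C$ to coalgebras follows [AD]. The main new steps are the construction of an injective cogenerator for every $V$ (§3) and a proof of exactness by compact semigroup theory (§4).

## 2. Preliminaries

A separating family of characters embeds $V$ as a closed subset of a cube. The image is closed under finite pointwise joins, hence under all pointwise joins. Consequently:

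- the family determines the order of $V$, and this order is closed;
- characters preserve all joins;
- a closed subset of $V$ that is closed under finite joins has a greatest element.

For compact Hausdorff $Z$, a map $\varphi:Z\to V$ is usc if and only if every $\theta\varphi$ is usc. Indeed, $\{\theta\varphi\ge t\}$ is the projection of $\{(z,v):v\le\varphi z,\ \theta v\ge t\}$, and the hypograph of $\varphi$ is $\bigcap_\theta\{(z,v):\theta v\le\theta\varphi z\}$.

**Lemma 1.** *Let $Y,Z$ be compact Hausdorff.*

*(a) Arbitrary meets and binary products of usc maps $Z\to V$ are usc.*

*(b) If $\psi:Z\times Y\to V$ is usc, so are $\bigvee_{y\in B}\psi(z,y)$ and $\bigwedge_{y\in B}\psi(z,y)$, as functions of $(z,B)\in Z\times\mathcal KY$.*

*(c) For a downward directed family of usc maps $\varphi_i:Y\to V$, we have $\bigwedge_i\bigvee_y\varphi_i(y)=\bigvee_y\bigwedge_i\varphi_i(y)$. In particular, $\bigwedge_n\bigvee L_n=\bigvee\bigcap_nL_n$ for decreasing closed sets $L_n\subseteq V$.*

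*Proof.* (a) For meets, intersect the hypographs. The hypograph of a product $\varphi\psi$ is a projection of the closed set $\{(z,u,v,w):u\le\varphi z,\ v\le\psi z,\ w\le uv\}$.

(b) A usc real function attains its maximum on a nonempty compact set. So for $t>0$, the set where $\theta$ of the join is at least $t$ is the projection of the closed set $\{(z,B,y):y\in B,\ \theta\psi(z,y)\ge t\}$. For the meet, note that $v\not\le\psi(z,y)$ is an open condition on $(v,z,y)$, and that meeting a given open set is an open condition on $B$.

(c) The inequality $\ge$ is clear. Suppose $\theta$ takes the value $t>0$ on the left side. The sets $\{(y,v):v\le\varphi_i(y),\ \theta v\ge t\}$ are closed, nonempty and downward directed. A common point shows that $\theta$ is at least $t$ on the right side. For the last assertion, let $\varphi_n(v)=v$ on $L_n$ and $\bot$ elsewhere. ∎

The *separated quotient* of a $V$-space identifies $x$ and $y$ when $x\le y\le x$. This relation is closed and $a$ descends to a usc map, so the quotient is a reflection into $\mathsf C_V$.

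The category $\mathsf C$ is complete and cocomplete. A limit is the limit in $\mathsf{CH}$ with $a(x,y)=\bigwedge_i a(p_ix,p_iy)$, where the $p_i$ are the projections. For a colimit, take the colimit in $\mathsf{CH}$, equip it with the meet of all $V$-space structures that make the legs morphisms (symmetric ones for $\mathsf S_V$), and pass to the separated quotient. Finite coproducts are disjoint unions, with $a=\bot$ between different summands. Constant maps are morphisms.

An *embedding* is a morphism of $\mathsf C$ with $a(x,y)=a(fx,fy)$ for all $x,y$. It is an isomorphism onto a closed subspace.

**Lemma 2** (cf. [AH25]). *The pushout of embeddings $u_0:A\to X_0$ and $u_1:A\to X_1$ is the separated quotient of $X_0\sqcup X_1$, where each summand keeps its structure and*
$$a(x,y)=\bigvee_{c\in A}a(x,u_ic)\,a(u_jc,y)\qquad(x\in X_i,\ y\in X_j,\ i\neq j).$$

*Proof.* This map is usc by Lemma 1, and it is symmetric in the case of $\mathsf S_V$. Transitivity is immediate except when $x,z\in X_i$ and $y\in X_j$ with $i\ne j$. In that case
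$$a(x,u_ic)\,a(u_jc,y)\,a(y,u_jc')\,a(u_ic',z)\le a(x,u_ic)\,a_A(c,c')\,a(u_ic',z)\le a(x,z).$$
The quotient identifies $u_0c$ with $u_1c$. Two morphisms that agree on $A$ combine to a morphism, by transitivity in their codomain. ∎

## 3. An injective cogenerator

This section does not use (N). The next lemma is due to Matoušková [Ma] and, in asymmetric form, to [AH26]. We include a short proof.

**Lemma 3.** *Let $Z$ be compact Hausdorff. Let $D:Z\times Z\to[0,1]$ be lower semicontinuous (lsc), vanish on the diagonal, and satisfy the triangle inequality. Let $A\subseteq Z$ be closed. Every continuous $f:A\to[0,1]$ with $f(x)-f(y)\le D(x,y)$ has a continuous extension $Z\to[0,1]$ satisfying the same inequality.*

*Proof.* Assume $A\neq\emptyset$, and put
$$l(z)=0\vee\max_{c\in A}\big(f(c)-D(c,z)\big),\qquad h(z)=1\wedge\min_{c\in A}\big(f(c)+D(z,c)\big).$$
Then $l$ is usc, $h$ is lsc, and $l\le h$. Both extend $f$ and satisfy the required inequality.

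Call a continuous $g$ *$\delta$-good* if $l\le g\le h$ and $g(x)-g(y)\le D(x,y)+\delta$ for all $x,y$. The Katětov–Tong theorem inserts a continuous function between any usc function and any larger lsc function. So a $1$-good function exists.

Let $g$ be $\delta$-good. The function $g^+(x)=\max_y(g(y)-D(y,x))$ is usc, and $g^-(x)=\min_y(g(y)+D(x,y))$ is lsc. We have $l\le g^-\le g^+\le h$ and $g^+-g^-\le\delta$. Insert a continuous $g'$ with
$$l\vee(g^+-\delta/2)\le g'\le h\wedge(g^-+\delta/2).$$
Both $g'(x)-g(y)$ and $g(x)-g'(y)$ are at most $D(x,y)+\delta/2$. Hence $(g+g')/2$ is $\delta/2$-good and lies within $\delta/4$ of $g$. Iterate and take the uniform limit. ∎

Fix a character $\theta$ and define
$$\rho(u,v)=\max_{w\in V}\big(\theta(wu)-\theta(wv)\big)\in[0,1].$$
This function is continuous, vanishes on the diagonal, is antitone in $v$, and satisfies the triangle inequality. Also $\rho(wu,wv)\le\rho(u,v)$.

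Let $Q_\theta$ be the set of characters $\varphi$ with $\varphi(u)-\varphi(v)\le\rho(u,v)$ for all $u,v$. It is compact in the supremum norm by Arzelà–Ascoli, and it contains $0$ and $\theta$. For any $m:V\to[0,1]$, write $m^w(v)=m(wv)$. Then $Q_\theta$ is closed under pointwise suprema, under $\varphi\mapsto(\varphi-\varepsilon)\vee0$ for $\varepsilon\ge0$, and under $\varphi\mapsto\varphi^w$.

For $\varphi,\psi\in Q_\theta$, the set $\{w:\varphi^w\le\psi\}$ is a closed downset, closed under finite joins. We can therefore define $a$ on $Q_\theta$ by
$$w\le a(\varphi,\psi)\iff\varphi^w\le\psi .$$
This is a closed condition on $(\varphi,\psi,w)$. Since $\varphi^\top=\varphi$ and $(\varphi^w)^{w'}=\varphi^{ww'}$, it makes $Q_\theta$ a separated $V$-space.

For $m:V\to[0,1]$, let $r(m)$ be the largest element of $Q_\theta$ below $m$. Then $r$ fixes $Q_\theta$, and
$$\|r(m)-r(m')\|\le\|m-m'\|,\qquad m^w\le m'\ \Rightarrow\ w\le a(r(m),r(m')).\tag{3.1}$$
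The first assertion holds because $(r(m)-\|m-m'\|)\vee0$ is an element of $Q_\theta$ below $m'$, and symmetrically. The second holds because $r(m)^w$ is an element of $Q_\theta$ below $m'$.

Let $Q=\prod_\theta Q_\theta$, where $\theta$ ranges over a separating family of characters. For $\mathsf C=\mathsf S_V$, replace $a(x,y)$ on $Q$ by $a(x,y)\wedge a(y,x)$. This does not change the morphisms into $Q$ from symmetric spaces.

**Proposition 4.** *$Q$ is injective with respect to embeddings. For every $X\in\mathsf C$, the canonical morphism $X\to Q^{\hom(X,Q)}$ is an embedding.*

*Proof.* Let $A\subseteq X$ be closed and let $f:A\to Q_\theta$ be a morphism. On $X\times V$, which can be viewed as a space of formal balls, put
$$D((x,u),(y,v))=\rho(u,\,a(x,y)v).$$
We have $D\le t$ if and only if $\rho(u,wv)\le t$ for some $w\le a(x,y)$. So $D$ is lsc. It vanishes on the diagonal, and the triangle inequality follows from
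$$\rho(u,a(x,z)w)\le\rho(u,a(x,y)a(y,z)w)\le\rho(u,a(x,y)v)+\rho(v,a(y,z)w).$$

The function $g(x,u)=f(x)(u)$ is continuous on $A\times V$, and
$$g(x,u)\le g(x,a(x,y)v)+\rho(u,a(x,y)v)\le g(y,v)+D((x,u),(y,v)).$$
Extend $g$ to $X\times V$ by Lemma 3. The map $x\mapsto g_x=g(x,-)$ is continuous in the supremum norm. Moreover $g_x^{a(x,y)}\le g_y$, because $D((x,a(x,y)v),(y,v))=0$. By (3.1), $x\mapsto r(g_x)$ is a morphism extending $f$. Thus each $Q_\theta$ is injective, and so is $Q$.

Now fix $x,y\in X$ and put $w=\bigwedge_{f:X\to Q}a(fx,fy)$. The map $z\mapsto\theta^{a(x,z)}$ is a morphism from the finite subspace $\{x,y\}$ to $Q_\theta$. Extend it to $X$, and take the other coordinates to be $0$. This gives $\theta^w\le\theta^{a(x,y)}$. Evaluating at $\top$ gives $\theta(w)\le\theta(a(x,y))$ for every $\theta$ in the family. Hence $w\le a(x,y)$. ∎

## 4. Idempotents and exactness

**Assume (N) throughout this section.** The next lemma adapts a classical fact: in a compact semigroup $S$ with $S^2=S$, every element factors through an idempotent [KW].

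**Lemma 5.** *Let $K$ be compact Hausdorff. Let $M\subseteq K\times V\times K$ be a closed set, closed under the composition $(x,u,y)(y,v,z)=(x,uv,z)$. Let $M^n$ be the set of composites of $n$ elements of $M$; these sets are closed and decreasing. If $(x,v,y)\in\bigcap_nM^n$ and $v\ne\bot$, then there are $c,u,u'$ with $v=uu'$ and*
$$(x,u,c),\ (c,\top,c),\ (c,u',y)\in M.$$

*Proof.* Consider sequences $(x_n,v_n,v_n')_{n\ge1}$ in $K\times V\times V$. Put $x_0=x$ and $u_n=v_1\cdots v_n$, and impose the closed conditions
$$(x_{n-1},v_n,x_n)\in M,\qquad(x_n,v'_n,y)\in M,\qquad u_nv'_n=v .$$
A factorization of length $N+1$ solves the conditions for $n\le N$. By compactness, some sequence satisfies all of them.

Let $(c,u,u')$ be a cluster point of $(x_n,u_n,v_n')$. Then $(x,u,c),(c,u',y)\in M$ and $uu'=v$. In particular $u\ne\bot$.

For $m<n$, the element $w=v_{m+1}\cdots v_n$ satisfies $(x_m,w,x_n)\in M$ and $u_mw=u_n$. Take a net of pairs $m<n$ along which both $(x_m,u_m)$ and $(x_n,u_n)$ tend to $(c,u)$. Any cluster point of the corresponding elements $w$ lies in
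$$\{w:(c,w,c)\in M,\ uw=u\}.$$
This set is therefore a nonempty compact semigroup, so it contains an idempotent $q$ [Nu]. Since $uq=u\neq\bot$, we have $q\ne\bot$. By (N), $q=\top$. ∎

**Lemma 6.** *Let $K$ be compact Hausdorff.*

*(a) A usc map $\varphi:K\to V$ with $\bigvee_z\varphi(z)=\top$ takes the value $\top$.*

*(b) Let $\gamma:K\times K\to V$ be usc, with $\gamma(x,y)=\bigvee_z\gamma(x,z)\gamma(z,y)$ for all $x,y$. Then the join may be restricted to those $z$ with $\gamma(z,z)=\top$.*

*Proof.* (a) The set $L=\{v:v\le\varphi(z)\text{ for some }z\}$ is a closed subsemigroup, and $\bigvee L^n=\top$ for all $n$. By Lemma 1(c), $\bigcap_nL^n$ has an element other than $\bot$. Lemma 5 for a one-point space gives $\top\in L$.

(b) Let $M=\{(x,v,y):v\le\gamma(x,y)\}$. For fixed $x,y$, each set $L_n=\{v:(x,v,y)\in M^n\}$ has join $\gamma(x,y)$. So does $\bigcap_n L_n$, by Lemma 1(c). By Lemma 5, each $v\ne\bot$ in this intersection lies below some $\gamma(x,c)\gamma(c,y)$ with $\gamma(c,c)=\top$. ∎

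**Proposition 7.** *The functor $G=\hom(-,Q):\mathsf C^{op}\to\mathrm{Set}$ is monadic.*

*Proof.* We use the standard criterion [Bo, Theorem 4.4.5]: in a cocomplete Barr-exact category, a regular projective regular generator represents a monadic functor.

*Regular monomorphisms.* Equalizers are embeddings. Conversely, let $A\subseteq X$ be closed, and suppose that the two copies of $x$ coincide in $X\sqcup_AX$. By Lemma 2, $\bigvee_{c\in A}a(x,c)a(c,x)=\top$. By Lemma 6(a), some $c\in A$ has $a(x,c)=a(c,x)=\top$, so $x\in A$. Thus the regular monomorphisms are exactly the embeddings. By Proposition 4, $Q$ is a regular injective regular cogenerator.

*Regularity.* By Proposition 4, a morphism $m$ is an embedding if and only if $Gm$ is surjective. The functor $G$ sends pushouts to pullbacks. Hence embeddings are stable under pushout, and $\mathsf C^{op}$ is regular.

*Effectiveness.* As in [AR, AH25], we reduce to an idempotent relation. An equivalence relation in $\mathsf C^{op}$ is a pair $i_0,i_1:X\to S$ such that, for every $Y$, the map $t\mapsto(ti_0,ti_1)$ identifies $\hom(S,Y)$ with an equivalence relation on $\hom(X,Y)$.

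The inclusion of $i_0[X]\cup i_1[X]$ in $S$ is an epic regular monomorphism, so it is onto. Reflexivity gives a common retraction of $i_0$ and $i_1$, so both are embeddings. Symmetry gives a morphism $S\to S$ exchanging them. Therefore
$$\gamma(x,y):=a_S(i_0x,i_1y)=a_S(i_1x,i_0y)\le a_X(x,y).$$
In particular, $\gamma(x,z)\gamma(z,y)\le a_S(i_0x,i_0z)\,\gamma(z,y)\le\gamma(x,y)$.

Let $j_0,j_1:S\to P$ be the pushout with $j_0i_1=j_1i_0$. Transitivity gives $t:S\to P$ with $ti_0=j_0i_0$ and $ti_1=j_1i_1$. By Lemma 2,
$$\gamma(x,y)\le a_P(j_0i_0x,\,j_1i_1y)=\bigvee_z\gamma(x,z)\gamma(z,y).$$
So Lemma 6(b) applies. The set $E=\{c:\gamma(c,c)=\top\}$ is the equalizer of $i_0$ and $i_1$, and
$$\gamma(x,y)=\bigvee_{c\in E}\gamma(x,c)\gamma(c,y)\le\bigvee_{c\in E}a_X(x,c)\,a_X(c,y)\le\gamma(x,y).$$
The last inequality is transitivity in $S$ through $i_0c=i_1c$. By Lemma 2, the canonical map $X\sqcup_EX\to S$ is a surjective embedding, hence an isomorphism. Thus the equivalence relation is effective. ∎

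## 5. The hyperspace functors

**Proposition 8.** *The hyperspace functors are well defined, and they preserve metrizability and codirected limits. Under (N) they are tame.*

*Proof.* The three structures on $\mathcal KX$ are usc by Lemma 1, and they equal $\top$ on the diagonal. For $x\in A$,
$$a^\downarrow(A,B)\,a^\downarrow(B,C)\le\bigvee_{y\in B}a(x,y)\,a^\downarrow(B,C)\le\bigvee_{y\in B}\bigvee_{z\in C}a(x,y)a(y,z)\le\bigvee_{z\in C}a(x,z).$$
So $a^\downarrow$ is transitive. The proof for $a^\uparrow$ is the mirror image, and the case of $a^c$ follows. Direct image sends morphisms to morphisms and embeddings to embeddings. Metrizability is preserved because $HX$ is a Hausdorff quotient of $\mathcal KX$.

*Codirected limits.* Let $X=\lim X_i$ be a codirected limit with projections $p_i$. Apply Lemma 1(c) to the inner joins in the definitions of $a^\downarrow$ and $a^\uparrow$. This shows that $HX\to\lim HX_i$ is an embedding.

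For surjectivity, let $(\xi_i)\in\lim HX_i$. The equivalence classes $\xi_i\subseteq\mathcal KX_i$ form an inverse system of nonempty compact Hausdorff spaces. So there are $A_i\in\xi_i$ that the transition maps send onto each other. Then $A=\lim A_i\subseteq X$ satisfies $p_i[A]=A_i$ for all $i$.

*Coreflexive equalizers.* Assume (N). By Lemma 6(a), $A$ and $B$ have the same class in $H^\downarrow X$ exactly when ${\downarrow}A={\downarrow}B$. Likewise, they have the same class in $H^\uparrow X$ exactly when ${\uparrow}A={\uparrow}B$, and in $H^cX$ exactly when both hold.

Let $f,g:X\to Y$ have a common retraction $k$ and equalizer $E\subseteq X$. Suppose ${\downarrow}f[A]={\downarrow}g[A]$, and let $m$ be maximal in $A$. Then $fm\le gy$ for some $y\in A$. Applying $k$ gives $m\le y$, so $y=m$ and $fm\le gm$. By symmetry, $m\in E$.

By compactness and Zorn's lemma, each point of $A$ lies below a maximal one. Hence ${\downarrow}A={\downarrow}(A\cap E)$. The same argument works for ${\uparrow}$ with minimal elements. So in all three cases, a class equalized by $Hf$ and $Hg$ is represented by a closed subset of $E$. The embedding $HE\to HX$ is therefore their equalizer. ∎

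Constant functors and the identity are also tame. Tame functors are closed under composition and products, and also under finite coproducts, since disjoint unions commute with connected limits. So Theorem A(4) covers all polynomial functors built from the hyperspace functors.

## 6. Proof of Theorem A

**(1) ⇒ (4).** Let $U:\mathsf{CoAlg}(F)\to\mathsf C$ be the forgetful functor. Since $F$ preserves limits of $\omega^{op}$-chains, Adámek's construction [Ad] gives a right adjoint $R$ of $U$, with
$$URX=\lim\big(1\leftarrow X\times F1\leftarrow X\times F(X\times F1)\leftarrow\cdots\big).\tag{6.1}$$
Thus $GU^{op}$ has a left adjoint, and it reflects isomorphisms.

Since $F$ preserves coreflexive equalizers, $U$ creates them. If a reflexive pair in $\mathsf{CoAlg}(F)^{op}$ is $GU^{op}$-split, its coequalizer therefore exists and is preserved by $U^{op}$. It is then preserved by $G$, which is monadic by Proposition 7. By Beck's theorem, $GU^{op}$ is monadic.

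**(1) ⇒ (3)** now follows from Proposition 8. For **(4) ⇒ (2)**, take $F$ to be constant at $1$.

**(2) ⇒ (1) and (3) ⇒ (1).** Suppose $q^2=q$ and $q\ne\bot,\top$. Let $S=\{s_0,s_1\}$ with $a(s_0,s_1)=a(s_1,s_0)=q$, and let $i_0,i_1:1\to S$ pick its points. Morphisms $S\to Y$ are the pairs $(y,y')$ with
$$q\le a(y,y')\wedge a(y',y).$$
Since $q^2=q$, this is an equivalence relation on $Y=\hom(1,Y)$. So $(i_0,i_1)$ is an equivalence relation in $\mathsf C^{op}$.

If it were the cokernel pair of some $Z\to1$, then $Z$ would be empty and $S\cong1+1$. This would force $q=\bot$. Hence $\mathsf C^{op}$ is not exact.

Now give $1$ and $S$ the constant $H$-coalgebra structure with value the class $[\emptyset]$. Homomorphisms from them to $(Y,\beta)$ are described as before, with the points restricted to $\beta^{-1}([\emptyset])$. We again obtain an equivalence relation. It is not effective, because $U$ creates colimits.

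Categories monadic over Set are exact, so (2) and (3) both fail. ∎

## 7. Proof of Theorem B

We first find a countable presentation, using a limit operation modelled on that of [Ab21]. We then convert it into a finite one by a formal construction.

Since $V$ is metrizable, we may take $Q=\prod_{j\ge0}Q_{\theta_j}$. Metrize it by $d(x,y)=\max_j2^{-j}\|x_j-y_j\|$. Each set $\hom(X,Q)$ is complete in the supremum metric, also written $d$, because $a_Q$ is usc.

By §6, $\mathsf{CoAlg}(F)^{op}$ is equivalent to the category $\mathcal W$ of algebras for the monad
$$T(I)=\hom(Z_I,Q),\qquad Z_I=UR(Q^I).$$
The algebra of a coalgebra $X$ has carrier $\hom(UX,Q)$. An operation $t\in T(I)$ sends a tuple $f:UX\to Q^I$ to $t\circ f^\sharp$, where $f^\sharp$ is the adjoint of $f$. By (6.1), $UR$ preserves codirected limits and metrizability.

### Step 1. Three properties of the operations

**(i)** *$T(n)$ is separable for finite $n$. The operations involving only finitely many variables are dense in $T(I)$.*

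The first claim holds because $Z_n$ is compact metrizable. For the second, $Z_I$ is the limit of the $Z_J$ with $J\subseteq I$ finite. Each projection $p_J$ has a section $\sigma_J$, induced by filling the missing coordinates with $0$. Given $t$ and $\varepsilon>0$, compactness gives $J$ such that $p_Jz=p_Jz'$ implies $d(tz,tz')<\varepsilon$. Then $d(t,t\sigma_Jp_J)\le\varepsilon$.

**(ii)** *Each $t\in T(n)$ has a modulus of uniform continuity valid in all algebras of $\mathcal W$.*

Let $W_\delta\subseteq Q^n\times Q^n$ consist of the pairs at coordinatewise distance at most $\delta$, with projections $\pi,\pi'$. For fixed $\varepsilon>0$, consider the closed subset of $URW_\delta$ on which $t\circ UR\pi$ and $t\circ UR\pi'$ differ by at least $\varepsilon$. These sets form an inverse system. Its limit is empty, because $\lim_{\delta>0}URW_\delta=URW_0$ and $\pi=\pi'$ on $W_0$. So the set is empty for some $\delta>0$. Any two $\delta$-close tuples define a morphism into $W_\delta$, and (ii) follows.

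**(iii)** *For each $k\ge0$ there is a morphism $c_k:Q\times Q\to Q$ such that $d(x,c_k(x,y))\le2^{-k}$ always, and $c_k(x,y)=y$ whenever $d(x,y)\le2^{-k}$.*

In coordinate $j$, put $\delta=2^{j-k}$ and use
$$(\varphi,\psi)\mapsto r\big((\varphi-\delta)\vee(\psi\wedge(\varphi+\delta))\big).$$
All the assertions follow from (3.1). Acting pointwise, $c_k$ is a binary operation of $\mathcal W$.

### Step 2. A countable presentation

Write $x\approx_ky$ for the equation $c_k(x,y)=y$. In $\mathcal W$ it means $d(x,y)\le2^{-k}$. In $T(\omega)$, define
$$z_0=x_0,\qquad z_{k+1}=c_k(z_k,x_{k+1}),\qquad\lambda=\lim_kz_k .$$
If $d(x_k,x_{k+1})\le2^{-k}$ for all $k$, then $\lambda(x_0,x_1,\dots)=\lim x_k$.

Choose a countable set $O$ of finitary operations that contains all $c_k$ and a constant, and is dense in every $T(n)$. Put $\Sigma=O\cup\{\lambda\}$. By (i), every element of $T(I)$ has the form $\lambda(s_0,s_1,\dots)$ for $O$-terms $s_k$ with variables in $I$.

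Let $\mathcal E$ be the following countable set of equations, all of which hold in $\mathcal W$:

- all equations between $O$-terms in $x_0,x_1,\dots$ that hold in $\mathcal W$;
- $z_{k+1}\approx_k\lambda(x_0,x_1,\dots)$ for each $k$;
- $\lambda(y,y,\dots)=y$ and $\lambda(c_1(x,y),c_2(x,y),\dots)=x$.

In every model of $\mathcal E$, the relations $\approx_k$ have the following properties.

(α) They are reflexive and symmetric, and $x\approx_{k+1}y\approx_{k+1}z$ implies $x\approx_kz$.

(β) For each $O$-term $s$ and each $k$, there is an $l$, independent of the model, such that $x_i\approx_ly_i$ for all $i$ implies $s(\bar x)\approx_ks(\bar y)$.

(γ) If $x\approx_ky$ for all $k$, then $x=y$.

Indeed, (α) and (β) hold in $\mathcal W$, the latter by (ii). A premise $x\approx_ly$ can be removed by substituting $c_l(x,y)$ for $y$. Doing so successively turns each implication into an equation between $O$-terms. This equation holds in $\mathcal W$ and entails the implication. Property (γ) follows from the last two equations of $\mathcal E$.

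We claim that for every $\Sigma$-term $t$ and every $k$, there is an $O$-term $s$ such that $t\approx_ks$ holds in all models of $\mathcal E$. Argue by induction on $t$. Variables are trivial, and operations from $O$ are handled by (β). For $t=\lambda(t_0,t_1,\dots)$ we have $t\approx_{k+1}z_{k+2}(t_0,\dots,t_{k+2})$. Now apply the induction hypothesis, (β) for $z_{k+2}$, and (α).

Suppose an equation $t=t'$ between $\Sigma$-terms holds in $\mathcal W$. For $k\ge3$, choose $O$-terms with $t\approx_ks$ and $t'\approx_ks'$ as in the claim. Then $s\approx_{k-1}s'$ holds in $\mathcal W$, so it belongs to $\mathcal E$ up to renaming variables. By (α), every model of $\mathcal E$ satisfies $t\approx_{k-3}t'$. By (γ), it satisfies $t=t'$.

So $T(I)$ is the free $(\Sigma,\mathcal E)$-algebra on $I$, for every set $I$. Hence $\mathcal W$ is the variety presented by $(\Sigma,\mathcal E)$.

### Step 3. A finite presentation

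We use a countable version of the matrix power construction of universal algebra. Keep one constant $o$. Regard the other operations as $\omega$-ary operations $f_0,f_1,\dots$, adding to $\mathcal E$ the equations saying that the extra variables are dummy.

For an algebra $A$ of this signature, equip $A^\omega$ with the constant $o=(o,o,\dots)$ and the operations
$$h(b)=(b_0,b_0,\dots),\qquad s(b)=(b_1,b_2,\dots),$$
$$p(b^0,b^1,\dots)=(b^0_0,b^1_0,\dots),\qquad g(b^0,b^1,\dots)=\big(f_n(b^0_0,b^1_0,\dots)\big)_n .$$
With $\pi_n=hs^n$, the following seven equations hold:
$$hhx=hx,\qquad shx=hx,\qquad ho=o,\qquad p(\pi_0x,\pi_1x,\dots)=x,$$
$$hp(x_0,x_1,\dots)=hx_0,\qquad sp(x_0,x_1,\dots)=p(x_1,x_2,\dots),$$
$$g(x_0,x_1,\dots)=g(hx_0,hx_1,\dots).$$

Conversely, let $B$ satisfy them and put $A=h[B]$. We have $\pi_nh=h$ and $\pi_np(x_0,x_1,\dots)=hx_n$. Hence $x\mapsto(\pi_nx)_n$ is a bijection $B\to A^\omega$ with inverse given by $p$. Under it the operations take the displayed form, with $f_n$ the restriction of $\pi_ng$. Homomorphisms commute with all $\pi_n$, so they act coordinatewise. Thus $A\mapsto A^\omega$ is an equivalence onto the variety defined by the seven equations.

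List $\mathcal E$ as $t_k=t_k'$. Form $\hat t_k$ and $\hat t_k'$ by replacing each variable $x$ by $hx$ and each $f_n$ by $\pi_ng$. Then $A$ satisfies $\mathcal E$ if and only if $A^\omega$ satisfies the single equation
$$p(\hat t_0,\hat t_1,\dots)=p(\hat t'_0,\hat t'_1,\dots).$$
So $\mathcal W$ is equivalent to a variety with five operations and eight equations. This applies to the constant functor at $1$ and, by Proposition 8, to the hyperspace functors.

### Step 4. Infinite arity is necessary

We argue as in [AH26]. Give a compact Hausdorff space the structure that is $\top$ on the diagonal and $\bot$ elsewhere, and the constant coalgebra structure $[\emptyset]$. This defines faithful functors from $\mathsf{CH}$ to $\mathsf C$ and to $\mathsf{CoAlg}(H)$ that preserve codirected limits.

No faithful functor $\mathsf{CH}^{op}\to\mathrm{Set}$ preserves directed colimits [LRV]. So the same holds for $\mathsf C^{op}$ and $\mathsf{CoAlg}(H)^{op}$, and neither is equivalent to a finitary variety. ∎

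## 8. Proof of Theorem C

The equations involving $\tau_i$ are familiar from Łukasiewicz modal logic [HT], and (M) consists of Dunn's axioms [Dn].

Let $X$ be a compact ordered space, with the trivial order in the case of $\mathsf{CH}$. Put $\inf\emptyset=1$ and $\sup\emptyset=0$. We use two facts.

*Separation.* If $K,L$ are closed and no point of $K$ is below a point of $L$, then some $f\in A(X)$ equals $1$ on $K$ and $0$ on $L$. This is Nachbin's lemma. It is also Lemma 3 with $D(x,y)=0$ for $x\le y$ and $D(x,y)=1$ otherwise.

*Thresholds.* The composites of $\tau_0$ and $\tau_1$ are the maps $x\mapsto0\vee(1\wedge(2^nx-k))$ with $0\le k<2^n$. So for $0\le u<v\le1$, some composite is $0$ on $[0,u]$ and $1$ on $[v,1]$.

**Lemma 9.** *A map $\Phi:A(X)\to[0,1]$ preserves $1,\wedge,\tau_0,\tau_1$ if and only if $\Phi(f)=\inf f[K]$ for some closed upset $K$. This $K$ is unique.*

*Proof.* The "if" part is clear, and uniqueness follows from separation. For the converse, put $K=\bigcap\{g^{-1}(1):\Phi g=1\}$. Fix $f$ and let $m=\inf f[K]$.

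Suppose $m<\Phi f$. Choose a composite $\tau$ with $\tau(m)=0$ and $\tau(\Phi f)=1$. Then $\Phi(\tau f)=1$, so $\tau f=1$ on $K$. But $m<1$, so $f$ attains the value $m$ on $K$, a contradiction.

Suppose $\Phi f<v<m$. The compact set $N=\{f\le v\}$ misses $K$. Taking a finite meet, we find $g$ with $\Phi g=1$ and $g<1$ on $N$. After applying a threshold, we may assume $g=0$ on $N$. Choose a composite $\tau$ with $\tau(\Phi f)=0$ and $\tau=1$ on $[v,1]$. Then $g\le\tau f$, so $1=\Phi g\le\tau(\Phi f)=0$, a contradiction. ∎

Dually, the maps preserving $0,\vee,\tau_0,\tau_1$ are the maps $f\mapsto\sup f[L]$, for unique closed downsets $L$.

**Lemma 10.** *Let $K$ be a closed upset and $L$ a closed downset. The functionals $\Box f=\inf f[K]$ and $\Diamond f=\sup f[L]$ satisfy (M) if and only if $K={\uparrow}C$ and $L={\downarrow}C$ for some closed set $C$.*

*Proof.* An infimum and a supremum over the same set satisfy (M). Conversely, assume (M) and put $C=K\cap L$.

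Suppose $y\in L\setminus{\downarrow}C$. Then $L\cap{\uparrow}y$ misses the upset $K$, so some $f$ is $1$ on $K$ and $0$ on $L\cap{\uparrow}y$. The closed set $L\cap\{f\ge\frac12\}$ misses ${\uparrow}y$, so some $g$ vanishes on it and has $g(y)=1$. Then $\Box f\wedge\Diamond g=1$ while $\Diamond(f\wedge g)\le\frac12$, contradicting (M).

Hence $L={\downarrow}C$. Dually, the second axiom gives $K={\uparrow}C$. ∎

The maps $K\mapsto\inf f[K]$, for $f\in A(X)$, are morphisms $H^\uparrow X\to[0,1]$. By separation, they jointly embed $H^\uparrow X$ in a power of $[0,1]$. So a function $\alpha:X\to H^\uparrow X$ is a morphism exactly when all the functions
$$(\Box f)(x)=\inf f[\alpha(x)]$$
belong to $A(X)$. By Lemma 9, applied at each $x$, this formula is a bijection between coalgebra structures on $X$ and operators on $A(X)$ satisfying $(\Box)$.

By the uniqueness in Lemma 9, a morphism $u:X\to Y$ is a homomorphism $(X,\alpha)\to(Y,\beta)$ exactly when $\inf (fu)[\alpha x]=\inf f[\beta ux]$ for all $x\in X$ and $f\in A(Y)$. This says that $A(u)$ preserves $\Box$. The upper case follows.

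The lower case is dual. For $\mathsf{CH}$, the same maps embed $\mathcal KX$ topologically, and the same proof applies. In the convex case, the infimum and supremum maps together embed $H^cX$, and Lemma 10 says which pairs of functionals come from its points. The rest of the proof is unchanged. ∎

## 9. Examples

**Metrics and ultrametrics.** The quantale $([0,\infty],\ge,+)$ has the injective character $e^{-v}$ and satisfies (N). Its $V$-spaces are the metric compact Hausdorff spaces, and $a^c$ is the Hausdorff distance. So the lower, upper and convex Hausdorff coalgebras are dual to finitely axiomatized varieties. If $+$ is replaced by $\max$, every element is idempotent. So the ultrametric analogues have opposites that are not monadic over Set, by any functor.

**Continuous t-norms.** For $V=([0,1],*)$ with $*$ a continuous t-norm, (N) holds exactly when $*$ is Archimedean, that is, $c*c<c$ for $0<c<1$.

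**Finite quantales.** Every nontrivial finite integral quantale is compact, since the indicator functions of the sets $\{v:v\not\le c\}$ are characters that separate points. Here (N) says that every element other than $\top$ is nilpotent.

**Probabilistic metrics.** Let $*$ be a continuous t-norm. Let $\Delta_*$ be the quantale of left-continuous nondecreasing maps $f:(0,\infty)\to[0,1]$, with
$$(fg)(t)=\sup_{r+s=t}f(r)*g(s).$$
It is compact and metrizable under weak convergence, and its multiplication is continuous [SS, Chapters 4 and 7]. The maps $\theta_t(f)=\sup_{0<s\le t}\min(f(s),t-s)$ are characters. They separate points, because $f(s)>y$ if and only if $\theta_{s+y}(f)>y$.

An idempotent $f$ satisfies $f(t)\le f(t/2)$ for all $t$. So the idempotents are the constants $c$ with $c*c=c$. Hence the hyperspace coalgebras on probabilistic metric compact Hausdorff spaces are dual to a variety if and only if $*$ is Archimedean. In that case the variety can be taken to be finitely axiomatized.

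## References

[Ab19] M. Abbadini, *The dual of compact ordered spaces is a variety*, Theory Appl. Categ. 34 (2019), 1401–1439.

[Ab21] M. Abbadini, *On the axiomatisability of the dual of compact ordered spaces*, PhD thesis, Milan, 2021; arXiv:2501.06772.

[AD] M. Abbadini, I. Di Liberti, *Duality for coalgebras for Vietoris and monadicity*, arXiv:2302.09529.

[AH25] M. Abbadini, D. Hofmann, *Barr-coexactness for metric compact Hausdorff spaces*, arXiv:2408.07039.

[AH26] M. Abbadini, D. Hofmann, *The dual of separated metric compact Hausdorff spaces is an infinitary variety of algebras*, arXiv:2611.20113.

[AR] M. Abbadini, L. Reggio, *On the axiomatisability of the dual of compact ordered spaces*, Appl. Categ. Structures 28 (2020).

[Ad] J. Adámek, *Free algebras and automata realizations in the language of categories*, Comment. Math. Univ. Carolin. 15 (1974).

[BCM] G. Bezhanishvili, L. Carai, P. J. Morandi, *The Vietoris functor and modal operators on rings of continuous functions*, arXiv:2010.16352.

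[Bo] F. Borceux, *Handbook of Categorical Algebra 2*, Cambridge University Press, 1994.

[Dn] J. M. Dunn, *Positive modal logic*, Studia Logica 55 (1995).

[Du] J. Duskin, *Variations on Beck's tripleability criterion*, Reports of the Midwest Category Seminar III, Springer, 1969, 74–129.

[HT] G. Hansoul, B. Teheux, *Completeness results for many-valued Łukasiewicz modal systems and relational semantics*, arXiv:math/0612542.

[HNN] D. Hofmann, R. Neves, P. Nora, *Generating the algebraic theory of C(X): the case of partially ordered compact spaces*, arXiv:1706.05292.

[HN] D. Hofmann, P. Nora, *Hausdorff coalgebras*, arXiv:1908.04380.

[HR] D. Hofmann, C. Reis, *Convergence and quantale-enriched categories*, arXiv:1705.08671.

[KW] R. J. Koch, A. D. Wallace, *Maximal ideals in compact semigroups*, Duke Math. J. 21 (1954), 681–685.

[LRV] M. Lieberman, J. Rosický, S. Vasey, *Hilbert spaces and C\*-algebras are not finitely concrete*, J. Pure Appl. Algebra 227 (2023). For a direct proof for $\mathsf{CH}^{op}$, see M. Abbadini, arXiv:2607.29103.

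[MR] V. Marra, L. Reggio, *Stone duality above dimension zero: axiomatising the algebraic theory of C(X)*, Adv. Math. 307 (2017); arXiv:1508.07750.

[Ma] E. Matoušková, *Extensions of continuous and Lipschitz functions*, Canad. Math. Bull. 43 (2000).

[Nu] K. Numakura, *On bicompact semigroups*, Math. J. Okayama Univ. 1 (1952), 99–108.

[SS] B. Schweizer, A. Sklar, *Probabilistic Metric Spaces*, North-Holland, 1983.

[Th] W. Tholen, *Ordered topological structures*, Topology Appl. 156 (2009).
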